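\documentclass[11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{introconj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\F}{{\boldsymbol{f}}}
\newcommand{\G}{{\boldsymbol{g}}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fil}{\mathscr{F}}
\newcommand{\cyc}{\mathrm{cyc}}
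\newcommand{\Sel}{\mathrm{Sel}_{\mathtt{Gr}}}
\newcommand{\XG}{X_{\mathtt{Gr}}}
\newcommand{\LHi}{L_p^{\mathtt{Hi}}}
\newcommand{\LMTT}{L_p^{\mathtt{MTT}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[The three-variable main conjecture for $\mathrm{GL}_2$]{The three-variable Iwasawa main conjecture for $\mathrm{GL}_2$ and real quadratic base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Castella and Wan on the three-variable Iwasawa main conjecture for a Hida family over an imaginary quadratic field in the indefinite setting, and we obtain the equality without inverting $p$. Following Burungale--Castella--Skinner, we pass to real quadratic fields, where the setting becomes definite. This introduces a ratio of periods, and we show that it is integral by computing it over a second imaginary quadratic field. No Beilinson--Flach classes, Heegner classes or auxiliary Selmer conditions are needed.
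\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $p>3$ be a prime, and let $\F=\sum_{n\geqslant1}\boldsymbol{a}_nq^n\in\I[[q]]$ be a Hida family, new of tame level $N$ prime to $p$. Its coefficient ring $\I$ is local and finite flat over $\cO[[T]]$, where $\cO$ is the ring of integers of a $p$-adic field. As in \cite{CW}, we take $\I$ to be regular throughout. We also fix an imaginary quadratic field $\cK$ whose discriminant $-D_\cK$ is prime to $Np$. We write $\cK_\infty$ for its $\bZ_p^2$-extension, $\Gamma_\cK=\Gal(\cK_\infty/\cK)$, and $N^-$ for the part of $N$ supported on primes inert in $\cK$.

Suppose that the residual representation $\bar\rho_\F$ satisfies
\begin{equation}\label{MT}
\textrm{$\bar\rho_\F$ is irreducible and $p$-distinguished.}\tag{MT}
\end{equation}
The Galois representation of $\F$ is then realized on a free $\I$-module $T_\F$ of rank two, on which an arithmetic Frobenius at $\ell\nmid Np$ has trace $\boldsymbol{a}_\ell$. Locally at $p$ it has an unramified quotient $\fil^-T_\F$, free of rank one. Writing ${}^\vee$ for the Pontryagin dual, put $A_\F=T_\F\otimes_\I\I^\vee$ and $\fil^-A_\F=\fil^-T_\F\otimes_\I\I^\vee$. Let $\XG(\cK_\infty,A_\F)$ be the dual of
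\begin{equation}\label{eq:Sel-intro}
\Sel(\cK_\infty,A_\F)=\ker\biggl\{\rH^1(\cK_\infty,A_\F)\to\prod_{w\nmid p}\rH^1(I_w,A_\F)\times\prod_{w\mid p}\rH^1(\cK_{\infty,w},\fil^-A_\F)\biggr\}.
\end{equation}
On the analytic side, let $\LHi(\F/\cK)\in\I[[\Gamma_\cK]]$ be Hida's three-variable Rankin--Selberg $p$-adic $L$-function \cite{Hida}, multiplied by a generator of the congruence ideal of $\F$. Greenberg's conjectures \cite{Gre} relate the two objects as follows.

\begin{introconj}[{\bf Iwasawa--Greenberg main conjecture}]
The $\I[[\Gamma_\cK]]$-module $\XG(\cK_\infty,A_\F)$ is torsion, and $\LHi(\F/\cK)$ generates its characteristic ideal.
\end{introconj}

Skinner and Urban \cite{SU} treated the definite setting, where $N^-$ has an odd number of prime factors. Castella and Wan \cite{CW} treated the indefinite one. We give a short proof of the following statement.

\begin{ThmA}
Suppose that \eqref{MT} holds, and that:
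\begin{itemize}
\item $N$ is squarefree,
\item $\F$ specializes to the $p$-stabilization of a newform in $S_2(\Gamma_0(N))$,
\item $\bar\rho_\F$ is ramified at all primes dividing $N^-$, and at one or more primes dividing $N$,
\item $p$ splits in $\cK$.
\end{itemize}
Then $\XG(\cK_\infty,A_\F)$ is a torsion module, and in $\I[[\Gamma_\cK]]$ we have
\[
\Char_{\I[[\Gamma_\cK]]}(\XG(\cK_\infty,A_\F))=(\LHi(\F/\cK)).
\]
\end{ThmA}

Taking $N^-$ to be a product of a positive even number of primes and inverting $p$, one recovers \cite[Thm.~A]{CW}.

The proof in \cite{CW} goes through a second main conjecture, with other local conditions at $p$ and another $p$-adic $L$-function. The two conjectures are shown to be equivalent by means of Beilinson--Flach classes and their explicit reciprocity laws \cite{KLZ}. The second is then proved using Eisenstein congruences on $\mathrm{GU}(3,1)$ \cite{Wan20} and Heegner points. Later results in the indefinite setting, for a single form, are due to Burungale--Castella--Skinner \cite{BCS} and Yan--Zhu \cite{YZ}, and Xu \cite{Xu} has extended the method of \cite{BCS} to higher weight. These works use $\mathrm{GU}(2,2)$ instead. However, they still pass to the second main conjecture through Beilinson--Flach classes (as in \cite{BSTW}), because the vanishing of a $\mu$-invariant on that side is what makes their divisibilities integral.

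Our proof involves only the Selmer condition \eqref{eq:Sel-intro}. Apart from the construction and standard properties of the $p$-adic $L$-functions, it rests on three results, all older than \cite{CW}:
\begin{itemize}
\item Kato's divisibility over $\bQ$ (Theorem~\ref{thm:kato});
\item Wan's extension of the Skinner--Urban divisibility to Hilbert modular forms, in the definite setting (Theorem~\ref{thm:wan});
\item Vatsal's theorem on $\mu$-invariants, also in the definite setting (Theorem~\ref{thm:restr}(ii)).
\end{itemize}

We now outline the argument and say where its ideas come from. Let $F$ be a real quadratic field in which the primes dividing $N$ split, and let $\epsilon_F$ be its character. The base change of $\F$ to $F$ is in the definite setting relative to $F\cK$. Wan's theorem therefore gives a divisibility for the product of the main conjectures for $\F$ and $\F\otimes\epsilon_F$ over $\cK$. This idea is due to \cite{BCS}, as is the device of separating the two factors with the three quadratic subfields of a biquadratic field.

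The obstacle is that this divisibility holds only up to a factor $c$, which compares canonical periods over $F$ and over $\bQ$. Our contribution is Proposition~\ref{prop:factor}, which deals with $c$ directly. \emph{The factor $c$ does not depend on $\cK$.} So we may compute it over another field $\cK_0$, chosen to put $\F$ and $\F\otimes\epsilon_F$ in the definite setting. There $c$ is the quotient of an integral power series by a power series with a unit coefficient, and hence is integral. Kato's theorem at a single weight then turns the divisibility into an equality, as in \cite{SU}.

\begin{rem}
Nonvanishing modulo $p$ of anticyclotomic twists was used to compare base change periods by Tilouine and Urban \cite{TU}. Their result concerns the cohomological periods of a single form of weight $k<p+2$, and assumes among other things that $p\nmid\#(\cO_F/N)^\times$. Proposition~\ref{prop:factor} applies the same principle to canonical periods in a Hida family. We use none of their results.
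\end{rem}

\begin{rem}
The choice of $\cK_0$ requires a prime dividing $N$ at which $\bar\rho_\F$ is ramified. The hypotheses of \cite{CW} provide one, whereas \cite{BCS,YZ,Xu} are designed to do without it. We do not reprove their results, nor those of \cite{CW} on big Heegner points and central derivatives.
\end{rem}

\section{$p$-adic $L$-functions}\label{sec:L}

The hypotheses of Theorem~A are in force from now on. The second of them implies that $\F$ has trivial tame character. We fix an isomorphism $\bC\simeq\overline\bQ_p$ and write $\varepsilon$ for the $p$-adic cyclotomic character.

\subsection{Hida families and base change}\label{subsec:setup}

Let $\cX(\I)$ be the set of continuous $\cO$-algebra maps $\phi:\I\to\overline\bQ_p$ with $\phi(1+T)=(1+p)^{k-2}$ for an integer $k=k_\phi>2$ congruent to $2$ modulo $p-1$. We use the same notation for finite extensions of $\I$ that are domains. An element killed by all such $\phi$ is zero. For a family $\G$ of trivial tame character, we write $\G_\phi$ for the newform of weight $k_\phi$ and level prime to $p$ whose ordinary stabilization is the specialization of $\G$ at $\phi$.

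Fix a prime $q_0\mid N$ at which $\bar\rho_\F$ is ramified.

\begin{lem}\label{lem:irred}
If $E/\bQ$ is a Galois extension, possibly infinite, which is unramified at $q_0$, then $\bar\rho_\F\vert_{G_E}$ is absolutely irreducible.
\end{lem}

\begin{proof}
Since $q_0\Vert N$ and the character is trivial, the inertia group $I_{q_0}\subset G_E$ acts unipotently. It acts nontrivially, so it stabilizes exactly one line, even after extension of scalars. If that line were $G_E$-stable it would be the only $G_E$-stable line. By normality it would then be $G_\bQ$-stable, contrary to \eqref{MT}.
\end{proof}

We make two auxiliary choices:
\begin{itemize}
\item an imaginary quadratic field $\cK_0$ in which $q_0$ is inert and all other primes dividing $6Np$ split;
\item two distinct primes $d_1,d_2\equiv1\pmod{8NpD_\cK D_{\cK_0}}$.
\end{itemize}
Put $d_0=1$, and let $\epsilon_i$ be the character of $\bQ(\sqrt{d_i})$, so that $\epsilon_0$ is trivial. For distinct $i,j\in\{0,1,2\}$ set
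\[
\F_i=\F\otimes\epsilon_i,\qquad F_{ij}=\bQ(\sqrt{d_id_j}).
\]
By quadratic reciprocity,
\begin{equation}\label{eq:split}
\textrm{all primes dividing $NpD_\cK D_{\cK_0}$ split in $F_{ij}$, and $d_1,d_2$ split in $\cK$ and in $\cK_0$.}
\end{equation}
Thus $\F_i$ is a Hida family over $\I$ of tame level $Nd_i^2$, with $U_p$-eigenvalue $\boldsymbol{a}_p$.

The characters $\epsilon_i$ and $\epsilon_j$ have coprime conductors and the same restriction to $G_{F_{ij}}$, so that restriction is everywhere unramified. Hence $\F_i$ and $\F_j$ have a common base change $\bh_{ij}$ to $F_{ij}$, of tame level $N\cO_{F_{ij}}$. It is an ordinary $\I$-adic family of Hilbert newforms of parallel weight and trivial tame character, with eigenvalue $\boldsymbol{a}_p$ at both primes above $p$.

\begin{defn}\label{def:adm}
Let $F$ be a real quadratic field and $M/F$ a CM quadratic extension. Let $\bh$ be an ordinary $\I$-adic family of Hilbert newforms over $F$ of parallel weight, tame level $\mathfrak{n}$ and trivial tame character. We call $(\bh,M)$ \emph{admissible} if:
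\begin{itemize}
\item[(a1)] $p\mathfrak{n}$ is prime to $D_F$, and every prime of $F$ dividing $pD_F$ splits in $M$;
\item[(a2)] $M/F$ is ramified at some finite prime, but at none dividing $\mathfrak{n}$;
\item[(a3)] the part $\mathfrak{n}^-$ of $\mathfrak{n}$ inert in $M$ is a squarefree product of an even number of primes, and $\bar\rho_\bh$ is ramified at each of them;
\item[(a4)] $\bar\rho_\bh$ is $p$-distinguished, and absolutely irreducible on $G_{M(\mu_p)}$;
\item[(a5)] $\bar\rho_\bh$ has a minimal modular lifting in the sense of \cite[Def.~6.11]{Fuj}, and its restriction to every decomposition group is reducible over $\overline{\mathbf{F}}_p$.
\end{itemize}
\end{defn}

These conditions imply the hypotheses of \cite[Thm.~3]{Wan15}, for which see also \cite[\S\S2--3]{BCS}. In particular, (a2) shows that $M$ is not contained in the narrow Hilbert class field of $F$. Conditions (a4) and (a5) give Fujiwara's hypotheses \cite[Hyp.~3.1.1]{BCS}, whose exceptional case for $p=5$ cannot occur when $p\nmid D_F$. Since $[F:\bQ]$ is even, (a3) describes the \emph{definite} setting.

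\begin{lem}\label{lem:adm}
For $E\in\{\cK,\cK_0\}$ and $i\neq j$, the pair $(\bh_{ij},F_{ij}E)$ is admissible, and $p$ splits completely in $F_{ij}E$.
\end{lem}

\begin{proof}
Write $F=F_{ij}$ and $M=FE$. The last assertion, (a1) and (a2) follow from \eqref{eq:split}, as $M/F$ is ramified exactly at the finite primes dividing $D_E$. The primes dividing $\mathfrak{n}^-$ lie over the primes $\ell\mid N$ inert in $E$. There are two over each such $\ell$, both with completion $\bQ_\ell$, and $\bar\rho_\F$ is ramified at $\ell$. This gives (a3). Condition (a4) follows from \eqref{MT} and Lemma~\ref{lem:irred}.

At each finite place $\bar\rho_{\bh_{ij}}$ is unramified, ordinary, or the reduction of a special representation, so it is locally reducible. Finally, apply Ribet's theorem \cite[Thm.~1.1]{Rib} to the weight two newform in Theorem~A. It shows that $\bar\rho_\F$ comes from a newform of weight two and trivial character whose level is the prime-to-$p$ conductor of $\bar\rho_\F$. This newform is ordinary, because $\bar\rho_\F$ is reducible at $p$. Since the primes dividing $Np$ split in $F$, its base change to $F$, twisted by the unramified character $\epsilon_i\vert_{G_F}$, is a minimal modular lifting of $\bar\rho_{\bh_{ij}}$.
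\end{proof}

\subsection{Rankin--Selberg $p$-adic $L$-functions}\label{subsec:RS}

For a CM field $M$, let $M_\infty$ be the compositum of its cyclotomic $\bZ_p$-extension $M_\infty^\cyc$ and all its anticyclotomic $\bZ_p$-extensions, and put $\Gamma_M=\Gal(M_\infty/M)$. We need the $p$-adic $L$-functions of the finitely many pairs
\begin{equation}\label{eq:pairs}
(\bh,M)=(\F_i,E)\quad\textrm{or}\quad(\bh_{ij},F_{ij}E),\qquad E\in\{\cK,\cK_0\}.
\end{equation}
The references ask that the field of scalars be large enough. We therefore let $\J$ be the normalization of $\I$ in the compositum of $\mathrm{Frac}(\I)$ with a sufficiently large finite extension of $\bQ_p$. It is a normal local domain of dimension two, hence Cohen--Macaulay, hence free over $\I$.

Let $\psi$ be a finite order character of $G_{\bQ_p}$, with conductor $p^n>1$ and local Gauss sum $G(\psi)$. For $\phi\in\cX(\J)$ put
\[
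e_\phi(\psi)=\bigl(p^{k_\phi-2}/\phi(\boldsymbol{a}_p)\bigr)^n\,G(\psi).
\]
All that will matter is that this number depends only on $\phi$ and $\psi$.

\begin{thm}[Hida, Skinner--Urban, Wan]\label{thm:interp}
For each pair $(\bh,M)$ in \eqref{eq:pairs} there is an element $\cL(\bh/M)\in\J[[\Gamma_M]]$ with the following property. If $\phi\in\cX(\J)$ has weight $k$, and $\chi$ is a finite order character of $\Gamma_M$ ramified at all primes above $p$, then
\begin{equation}\label{eq:interp}
\phi(\cL(\bh/M))(\chi\varepsilon^{k-2})=\prod_{w\mid p}e_\phi(\chi_w)\cdot\frac{L(\bh_\phi/M,\chi^{-1},k-1)}{\Omega_\phi(\bh)}.
\end{equation}
The period $\Omega_\phi(\bh)\in\bC^\times$ depends neither on $\chi$ nor on $M$. Moreover, $\cL(\F_i/E)$ equals $\LHi(\F_i/E)$ up to a unit of $\J[[\Gamma_E]]$.
\end{thm}

\begin{proof}
Over $\bQ$ this is \cite[Thm.~5.1]{Hida}, in the integral form of \cite[\S3.4.5, \S12.3]{SU}. As there, the trivial character of $\Gamma_E$ corresponds to $s=1$, which is the normalization matching $A_\F$. Over $F_{ij}$ it is \cite[\S7.3, Thm.~82]{Wan15}. The integrality statement there requires the local Hecke algebra to be Gorenstein, which holds for admissible pairs by \cite{Fuj} (see \cite[\S2.1, Rem.~3.1.2]{BCS}).

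We have regrouped the factors in the cited formulae. Fix a generator $\eta_\bh$ of the congruence ideal of $\bh$, the same for both choices of $M$. Then $\Omega_\phi(\bh)$ is the Petersson period of the specialization of $\bh$ at $\phi$, divided by $\phi(\eta_\bh)$ and multiplied by an elementary constant depending only on $k$ and the totally real field. The remaining factors are powers of the discriminant of $M$ and the value of $\chi$ on its different. They are interpolated by a unit of $\J[[\Gamma_M]]$, by which we have divided.
\end{proof}

Put $\Gamma=\Gal(\bQ_\infty^\cyc/\bQ)$. Let $\cO_\phi$ be the ring of integers of $\mathrm{Frac}(\phi(\I))$, and for an imaginary quadratic field $E$ let
\[
\phi_\cyc:\I[[\Gamma_E]]\to\cO_\phi[[\Gamma]]
\]
be the local homomorphism induced by $\phi$ and the projection $\Gamma_E\to\Gamma$. For an ordinary newform $g$, let $\LMTT(g)$ be its cyclotomic $p$-adic $L$-function on $\Gamma$, normalized by canonical periods as in \cite[\S3.4.4]{SU}. The next result records what \cite{SU} prove about the cyclotomic and anticyclotomic restrictions of $\LHi$.

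\begin{thm}[Skinner--Urban, Vatsal]\label{thm:restr}
Let $\G$ be a Hida family over $\I$ of tame level $N'$ which satisfies \eqref{MT} and passes through a newform in $S_2(\Gamma_0(N'))$. Let $E$ be an imaginary quadratic field of discriminant prime to $N'$ in which $p$ splits, with character $\epsilon_E$.
\begin{itemize}
\item[(i)] For every $\phi\in\cX(\I)$, up to a unit of $\cO_\phi[[\Gamma]]$,
\[
\phi_\cyc(\LHi(\G/E))=\LMTT(\G_\phi)\cdot\LMTT(\G_\phi\otimes\epsilon_E).
\]
\item[(ii)] Suppose that the part of $N'$ inert in $E$ is a squarefree product of an odd number of primes, and that $\bar\rho_\G$ is ramified at each of them. Then $\LHi(\G/E)$ is nonzero modulo the maximal ideal of $\I$.
\end{itemize}
\end{thm}

\begin{proof}
For (i) see \cite[\S3.4, \S12.3]{SU}. For (ii) see \cite[\S12.3.5, Prop.~12.9]{SU}: already the anticyclotomic restriction of the weight two specialization has $\mu$-invariant zero. This is Vatsal's theorem \cite{Vat}, supplemented by \cite{CH} as explained in \cite[\S2.5]{Ski}.
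\end{proof}

\subsection{An integral factorization}\label{subsec:factor}

Fix $i\neq j$, and write $F=F_{ij}$ and $\bh=\bh_{ij}$. For $E\in\{\cK,\cK_0\}$ we have $FE_\infty\subset(FE)_\infty$ and $\Gal(FE_\infty/FE)=\Gamma_E$. Restriction therefore defines a surjection $\Gamma_{FE}\to\Gamma_E$. We write $\pi_E$ for the induced maps on Iwasawa algebras.

\begin{prop}\label{prop:factor}
There is an element $c\in\J$ such that
\[
\pi_\cK(\cL(\bh/F\cK))=c\cdot\cL(\F_i/\cK)\,\cL(\F_j/\cK).
\]
\end{prop}

\begin{proof}
For $E\in\{\cK,\cK_0\}$ consider the two elements
\[
U_E=\pi_E(\cL(\bh/FE)),\qquad V_E=\cL(\F_i/E)\,\cL(\F_j/E)
\]
of $\J[[\Gamma_E]]$. Let $\phi\in\cX(\J)$ have weight $k$, and let $\chi$ be a finite order character of $\Gamma_E$ ramified at both primes above $p$. The extension $FE/E$ is cut out by $\epsilon_i\epsilon_j$, so
\[
L(\bh_\phi/FE,\chi^{-1},s)=L(\F_{i,\phi}/E,\chi^{-1},s)\,L(\F_{j,\phi}/E,\chi^{-1},s).
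\]
Each prime $w\mid p$ of $E$ has two primes of $FE$ above it, and at both of them the local component of $\chi\vert_{G_{FE}}$ is $\chi_w$. Hence by \eqref{eq:interp} the identity
\begin{equation}\label{eq:ratio}
\phi(U_E)=r_\phi\cdot\phi(V_E),\qquad\textrm{where}\quad r_\phi=\frac{\Omega_\phi(\F_i)\,\Omega_\phi(\F_j)}{\Omega_\phi(\bh)},
\end{equation}
holds at all the characters $\chi\varepsilon^{k-2}$. It then holds identically. Indeed, twist the difference of the two sides by $\varepsilon^{k-2}$ and multiply it by $(\gamma-1)(\gamma'-1)$, where $\gamma$ and $\gamma'$ generate the two inertia subgroups of $\Gamma_E$ above $p$. The result vanishes at every finite order character, so it is zero.

The number $r_\phi$ is the same for both fields $E$. Take first $E=\cK_0$. The only prime dividing $Nd_1d_2$ which is inert in $\cK_0$ is $q_0$, so Theorem~\ref{thm:restr}(ii) applies to $\F_i$ and to $\F_j$. A power series ring over a field is a domain, so $V_{\cK_0}$ is nonzero modulo the maximal ideal of $\J$. Viewed as a power series in two variables over $\J$, it therefore has a coefficient $v\in\J^\times$. Let $u\in\J$ be the corresponding coefficient of $U_{\cK_0}$, and put
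\[
c=u/v\in\J.
\]
Comparing these coefficients in \eqref{eq:ratio} gives $r_\phi=\phi(c)$ for all $\phi\in\cX(\J)$.

Now take $E=\cK$. By \eqref{eq:ratio}, each coefficient of $U_\cK-cV_\cK$ is killed by all $\phi\in\cX(\J)$. Thus $U_\cK=cV_\cK$.
\end{proof}

\begin{rem}
The $p$-adic $L$-functions of \cite{SU,Wan15} are first constructed with finitely many Euler factors away from $p$ removed. Like \cite{BCS}, we have quoted the primitive versions. The proof above works equally for the imprimitive ones, since the removed factors are nonzero modulo the maximal ideal of $\J$ and are compatible with induction.
\end{rem}

\section{Iwasawa theory}\label{sec:Iw}

\subsection{Selmer groups}\label{subsec:Sel}

Let $A$ be the discrete module attached to an ordinary family or to an ordinary newform, and let $E$ be an algebraic extension of its base field. For a finite place $w$ of $E$, put $A_w=A$ if $w\nmid p$ and $A_w=\fil^-A$ if $w\mid p$. Define
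\[
\Sel(E,A)=\ker\biggl\{\rH^1(E,A)\to\prod_w\rH^1(I_w,A_w)\biggr\},\qquad\XG(E,A)=\Sel(E,A)^\vee.
\]
For $E=\cK_\infty$ this agrees with \eqref{eq:Sel-intro}. Indeed, the residue field of $\cK_\infty$ at $w\mid p$ is the $\bZ_p$-extension of $\mathbf{F}_p$, so restriction to $I_w$ is injective on $\rH^1(\cK_{\infty,w},A_w)$. The modules $\XG$ below are finitely generated over the relevant Iwasawa algebras, which act as in \cite[\S3]{SU}.

Let $E'/E$ be a quadratic extension cut out by a character $\epsilon$ of $G_\bQ$ unramified at $p$. Since $p$ is odd, restriction to a subgroup of index at most two is injective on cohomology. Decomposing $\rH^1(E',A)$ under $\Gal(E'/E)$ therefore gives
\begin{equation}\label{eq:dec}
\XG(E',A)\simeq\XG(E,A)\oplus\XG(E,A\otimes\epsilon).
\end{equation}

The following three lemmas are of a standard kind (cf.~\cite[\S3]{SU}). In the first two, $A=A_{\F_i}$.

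\begin{lem}\label{lem:tower}
Let $M$ be $\cK$ or $F_{ij}\cK$, and let $M_\infty^\cyc\subset E\subset M_\infty$. Then
\[
\XG(M_\infty,A)\otimes_{\I[[\Gamma_M]]}\I[[\Gal(E/M)]]\simeq\XG(E,A).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:irred} we have $\rH^0(M_\infty,A)=0$. So restriction identifies $\rH^1(E,A)$ with the $\Gal(M_\infty/E)$-invariants of $\rH^1(M_\infty,A)$. Since $p$ splits completely in $M$, each inertia subgroup of $\Gamma_M$ above $p$ is a quotient of $1+p\bZ_p$. It surjects onto $\Gal(M_\infty^\cyc/M)\simeq\bZ_p$, and hence maps isomorphically onto it. Thus $M_\infty/E$ is unramified at every finite place. The local conditions over the two fields are then imposed on the same inertia groups, and the lemma follows by duality.
\end{proof}

\begin{lem}\label{lem:weight}
For all but finitely many $\phi\in\cX(\I)$ there is a surjection of $\cO_\phi[[\Gamma]]$-modules with finite kernel
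\[
\XG(\cK_\infty^\cyc,A)\otimes_{\I,\phi}\cO_\phi\to\XG(\cK_\infty^\cyc,A_{\F_{i,\phi}}).
\]
\end{lem}

\begin{proof}
As $\I$ is regular of dimension two, the $\I$-module $\cO_\phi$ has a resolution $0\to\I^r\to\I^r\to\cO_\phi\to0$. Let $B$ be a cofree $\I$-module with a continuous action of a profinite group $G$, and put $B_\phi=\Hom_\I(\cO_\phi,B)$. The exact sequence $0\to B_\phi\to B^r\to B^r\to0$ yields
\begin{equation}\label{eq:ext}
0\to\Ext^1_\I(\cO_\phi,B^G)\to\rH^1(G,B_\phi)\to\Hom_\I(\cO_\phi,\rH^1(G,B))\to0.
\end{equation}
We have $A_\phi\simeq A_{\F_{i,\phi}}$, compatibly with $\fil^-$, and $\rH^0(\cK_\infty^\cyc,A)=0$. Applying \eqref{eq:ext} globally and to each inertia group, we obtain an exact sequence
\[
0\to\Sel(\cK_\infty^\cyc,A_\phi)\to\Hom_\I(\cO_\phi,\Sel(\cK_\infty^\cyc,A))\to\prod_w\Ext^1_\I(\cO_\phi,A_w^{I_w}).
\]
The factor at $w$ is dual to $\Tor_1^\I(\cO_\phi,Y_w)$, where $Y_w=(A_w^{I_w})^\vee$ is finitely generated over $\I$. If $w\nmid Nd_i$, and in particular if $w\mid p$, then $A_w$ is unramified. In that case $Y_w$ is free and the factor vanishes. Only finitely many places of $\cK_\infty^\cyc$ divide $Nd_i$. For these the factor is finite as soon as $Y_w$ is free after localization at $\ker\phi$, which excludes finitely many $\phi$. Now dualize.
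\end{proof}

For a finitely generated torsion module $X$ over a noetherian unique factorization domain, let $\ch(X)$ denote a generator of its characteristic ideal.

\begin{lem}\label{lem:fitt}
Let $\pi:R\to R'$ be a homomorphism of noetherian unique factorization domains, and let $X$ be a finitely generated $R$-module. If $X\otimes_RR'$ is $R'$-torsion, then $X$ is $R$-torsion and $\pi(\ch(X))$ divides $\ch(X\otimes_RR')$.
\end{lem}

\begin{proof}
Choose a presentation $R^m\to R^n\to X\to0$. Then $X$ is torsion if and only if some $n\times n$ minor is nonzero. In that case $\ch(X)$ is the greatest common divisor of these minors, as one sees by localizing at height one primes. The same holds for $X\otimes_RR'$ and the images of the minors under $\pi$.
\end{proof}

\subsection{The divisibilities of Kato and Wan}

\begin{thm}[Kato]\label{thm:kato}
Let $g\in S_k(\Gamma_0(N'))$ be an ordinary newform with $p\nmid N'$ and $k\equiv2\pmod{p-1}$, with coefficients in the ring of integers $\cO'$ of a $p$-adic field. Suppose that $\bar\rho_g$ is irreducible, and ramified at some prime exactly dividing $N'$. Then $\XG(\bQ_\infty^\cyc,A_g)$ is $\cO'[[\Gamma]]$-torsion, and $\ch(\XG(\bQ_\infty^\cyc,A_g))$ divides $\LMTT(g)$ in $\cO'[[\Gamma]]$.
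\end{thm}

\begin{proof}
This is \cite[Thm.~17.4]{Kato}. That these hypotheses suffice for the integral statement is explained in \cite[\S2.5]{Ski}; it is one half of \cite[Thm.~A]{Ski}.
\end{proof}

\begin{thm}[Wan]\label{thm:wan}
Let $(\bh,M)$ be an admissible pair, with $p$-adic $L$-function $\cL(\bh/M)\in\J[[\Gamma_M]]$, where $\J$ is a sufficiently large extension of scalars as in \S\ref{subsec:RS}. If $\XG(M_\infty,A_\bh)$ is $\I[[\Gamma_M]]$-torsion, then $\cL(\bh/M)$ divides $\ch(\XG(M_\infty,A_\bh))$ in $\J[[\Gamma_M]]$.
\end{thm}

\begin{proof}
This is \cite[Thm.~3]{Wan15} for a real quadratic field, in the form used in the proof of \cite[Thm.~3.2.1]{BCS}. Since $\J$ is finite and free over $\I$, Selmer groups and characteristic ideals commute with the extension of scalars.
\end{proof}

\section{Main results}\label{sec:main}

Put $\Lambda=\I[[\Gamma_\cK]]$. It is a regular local ring, and so a unique factorization domain. For $i\in\{0,1,2\}$ set
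\[
X_i=\XG(\cK_\infty,A_{\F_i}),\qquad L_i=\LHi(\F_i/\cK).
\]

\subsection{Two opposite divisibilities}

\begin{prop}\label{prop:upper}
Each $X_i$ is $\Lambda$-torsion. Put $C_i=\ch(X_i)$. Then for all but finitely many $\phi\in\cX(\I)$, the element $\phi_\cyc(L_i)$ is nonzero and divisible by $\phi_\cyc(C_i)$.
\end{prop}

\begin{proof}
Let $\phi$ be as in Lemma~\ref{lem:weight}, and put $g=\F_{i,\phi}$. Lemmas~\ref{lem:tower} and \ref{lem:weight}, together with \eqref{eq:dec}, give a surjection with finite kernel
\[
X_i\otimes_{\Lambda,\phi_\cyc}\cO_\phi[[\Gamma]]\to\XG(\bQ_\infty^\cyc,A_g)\oplus\XG(\bQ_\infty^\cyc,A_{g\otimes\epsilon_\cK}).
\]
Theorem~\ref{thm:kato} applies to $g$ and to $g\otimes\epsilon_\cK$, with the prime $q_0$. So the left-hand side is torsion, and by Theorem~\ref{thm:restr}(i) its characteristic power series divides $\phi_\cyc(L_i)$. Lemma~\ref{lem:fitt} now shows that $X_i$ is torsion and that $\phi_\cyc(C_i)$ divides $\phi_\cyc(L_i)$. Finally $k_\phi\geqslant6$, so the $L$-values in \eqref{eq:interp} are given by absolutely convergent Euler products. Taking $\chi$ cyclotomic, we see that $\phi_\cyc(L_i)\neq0$.
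\end{proof}

\begin{prop}\label{prop:lower}
For $i\neq j$, the product $L_iL_j$ divides $C_iC_j$ in $\Lambda$.
\end{prop}

\begin{proof}
Let $M=F_{ij}\cK$ and $X=\XG(M_\infty,A_{\F_i})=\XG(M_\infty,A_{\bh_{ij}})$. By Lemma~\ref{lem:tower} and \eqref{eq:dec},
\[
X\otimes_{\I[[\Gamma_M]],\pi_\cK}\Lambda\simeq\XG(F_{ij}\cK_\infty,A_{\F_i})\simeq X_i\oplus X_j.
\]
By Lemma~\ref{lem:fitt}, the module $X$ is torsion and $\pi_\cK(\ch(X))$ divides $C_iC_j$. The pair $(\bh_{ij},M)$ is admissible by Lemma~\ref{lem:adm}. Hence Proposition~\ref{prop:factor} and Theorem~\ref{thm:wan} give the first two of the following divisibilities in $\J[[\Gamma_\cK]]$:
\[
L_iL_j\;\bigm\vert\;\pi_\cK(\cL(\bh_{ij}/M))\;\bigm\vert\;\pi_\cK(\ch(X))\;\bigm\vert\;C_iC_j.
\]
So $C_iC_j/(L_iL_j)$ is an element of $\mathrm{Frac}(\Lambda)$ which is integral over $\Lambda$, and therefore lies in $\Lambda$.
\end{proof}

\subsection{Proof of Theorem A}

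By Proposition~\ref{prop:upper}, the module $X_0=\XG(\cK_\infty,A_\F)$ is torsion. Put $u_i=C_i/L_i\in\mathrm{Frac}(\Lambda)^\times$. We must show that $u_0\in\Lambda^\times$.

Choose $\phi$ for which Proposition~\ref{prop:upper} holds for all three indices, and let $i\neq j$. By Proposition~\ref{prop:lower} we have $u_iu_j\in\Lambda$. By Proposition~\ref{prop:upper},
\[
\phi_\cyc(u_iu_j)\cdot\phi_\cyc(L_iL_j)=\phi_\cyc(C_iC_j)\quad\textrm{divides}\quad\phi_\cyc(L_iL_j)\neq0.
\]
Thus $\phi_\cyc(u_iu_j)$ is a unit. Since $\phi_\cyc$ is a local homomorphism, $u_iu_j\in\Lambda^\times$. It follows that
\[
u_0^2=\frac{(u_0u_1)(u_0u_2)}{u_1u_2}\in\Lambda^\times,
\]
and so $u_0\in\Lambda^\times$ by unique factorization. \qed

\begin{thebibliography}{BSTW24}

\bibitem[BCS25]{BCS}
A.~Burungale, F.~Castella, and C.~Skinner, \emph{Base change and Iwasawa main conjectures for $\mathrm{GL}_2$}, Int. Math. Res. Not. (2025); arXiv:2405.00270.

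\bibitem[BSTW24]{BSTW}
A.~Burungale, C.~Skinner, Y.~Tian, and X.~Wan, \emph{Zeta elements for elliptic curves and applications}, arXiv:2409.01350.

\bibitem[CW20]{CW}
F.~Castella and X.~Wan, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$ and derivatives of $p$-adic $L$-functions}, arXiv:2001.03878 (version of January 2020); Adv. Math. \textbf{400} (2022).

\bibitem[CH18]{CH}
M.~Chida and M.-L. Hsieh, \emph{Special values of anticyclotomic $L$-functions for modular forms}, J. Reine Angew. Math. \textbf{741} (2018), 87--131.

\bibitem[Fuj06]{Fuj}
K.~Fujiwara, \emph{Deformation rings and Hecke algebras in the totally real case}, arXiv:math/0602606.

\bibitem[Gre94]{Gre}
R.~Greenberg, \emph{Iwasawa theory and $p$-adic deformations of motives}, Motives (Seattle, 1991), Proc. Sympos. Pure Math. \textbf{55}, Part 2, Amer. Math. Soc., 1994, 193--223.

\bibitem[Hid88]{Hida}
H.~Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms. II}, Ann. Inst. Fourier \textbf{38} (1988), no.~3, 1--83.

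\bibitem[Kat04]{Kato}
K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[KLZ17]{KLZ}
G.~Kings, D.~Loeffler, and S.~L. Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017), 1--122.

\bibitem[Rib90]{Rib}
K.~A. Ribet, \emph{On modular representations of $\Gal(\overline\bQ/\bQ)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem[Ski16]{Ski}
C.~Skinner, \emph{Multiplicative reduction and the cyclotomic main conjecture for $\mathrm{GL}_2$}, Pacific J. Math. \textbf{283} (2016), 171--200.

\bibitem[SU14]{SU}
C.~Skinner and E.~Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. \textbf{195} (2014), 1--277.

\bibitem[TU22]{TU}
J.~Tilouine and E.~Urban, \emph{Integral period relations and congruences}, Algebra Number Theory \textbf{16} (2022); arXiv:1811.11166.

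\bibitem[Vat03]{Vat}
V.~Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. \textbf{116} (2003), 219--261.

\bibitem[Wan15]{Wan15}
X.~Wan, \emph{The Iwasawa main conjecture for Hilbert modular forms}, Forum Math. Sigma \textbf{3} (2015), e18.

\bibitem[Wan20]{Wan20}
X.~Wan, \emph{Iwasawa main conjecture for Rankin--Selberg $p$-adic $L$-functions}, Algebra Number Theory \textbf{14} (2020), 383--483.

\bibitem[Xu26]{Xu}
R.~Xu, \emph{Zeta elements for $p$-ordinary modular forms over imaginary quadratic fields and applications}, arXiv:2609.38558.

\bibitem[YZ24]{YZ}
X.~Yan and X.~Zhu, \emph{Main conjectures for non-CM elliptic curves at good ordinary primes}, arXiv:2412.20078.

\end{thebibliography}

\end{document}
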